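\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}

\title{A short proof that the KPZ fixed point is Brownian on compacts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82C22, 60J65}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sarkar and Vir\'ag that, for every
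finitary initial condition, the increments of the KPZ fixed point on a compact
interval are absolutely continuous with respect to Brownian motion. The proof
starts from the definition of the Airy sheet and needs no infinite geodesics,
no coalescence and no prelimiting model.
\end{abstract}

\maketitle

\section{Introduction}

The universality class named after the 1986 paper of Kardar, Parisi and Zhang
\cite{KPZ} collects planar growth models that are expected to share their
large-scale fluctuations. Its limiting objects can be built from the parabolic
Airy line ensemble $\A_1>\A_2>\cdots$ of Pr\"ahofer and Spohn \cite{PS} and
Corwin and Hammond \cite{CH}. Using last passage percolation across these
curves, Dauvergne, Ortmann and Vir\'ag \cite{DOV} defined the Airy sheet
$\cS$, a random continuous function on $\R^2$, and from it the directed
landscape $\cL$. All we need to know about the landscape is that, for each
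$t>0$,
\begin{equation}\label{e:scale}
\cL(x,0;y,t)\overset{d}{=}t^{1/3}\cS(t^{-2/3}x,t^{-2/3}y)
\end{equation}
as random functions of $(x,y)$.

The limiting evolution of the height function is the KPZ fixed point of
Matetski, Quastel and Remenik \cite{MQR}. By Nica, Quastel and Remenik
\cite{NQR}, its value at time $t$, started from $h_0$, can be realized as
\begin{equation}\label{e:ht}
h_t(y)=\sup_{x\in\R}\big(h_0(x)+\cL(x,0;y,t)\big).
\end{equation}
We compare $h_t$ with Brownian motion, using the terminology of Sarkar and
Vir\'ag \cite{SV}.

\begin{definition}
An initial condition $h_0:\R\to\R\cup\{-\infty\}$ is \textbf{$t$-finitary} if
it is not identically $-\infty$, is locally bounded above, and satisfies
$(h_0(x)-x^2/t)/|x|\to-\infty$ as $|x|\to\infty$.
\end{definition}

All Brownian motions and bridges below have diffusion parameter $2$. A random
continuous function $F$ is \textbf{Brownian on $[a,b]$} if the law of
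$(F(y)-F(a))_{y\in[a,b]}$ is absolutely continuous with respect to that of a
Brownian motion on $[a,b]$ that vanishes at $a$. This property passes to
subintervals. If it holds for all $a<b$, then $F$ is \textbf{Brownian on
compacts}. Our purpose is to give a short proof of the following result.

\begin{theorem}[{\cite[Theorem 1.2]{SV}}]\label{t:main}
For every $t>0$ and every $t$-finitary $h_0$, the function $h_t$ in
\eqref{e:ht} is Brownian on compacts.
\end{theorem}

\begin{remark}
No regularity of $h_0$ is assumed, not even measurability. The choice
$h_0\equiv0$ covers the Airy$_1$ process.
\end{remark}

\subsection{Some earlier and related work}
For the narrow wedge, where $h_1$ has the law of $\A_1$, the theorem follows
from the Brownian Gibbs property \cite{CH}. The density in that case was
estimated by Calvert, Hammond and Hegde \cite{CHH} and shown to be bounded by
Dauvergne \cite{D2}. For general initial conditions, Hammond \cite{Ham}
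obtained a Brownian comparison on each of a random number of subintervals, and
Sarkar and Vir\'ag \cite{SV} then proved Theorem \ref{t:main}.

Their representation of the Airy sheet by last passage with boundary data was
used by Ganguly and Hegde \cite{GH} to study the Airy difference profile.
Dauvergne \cite{D1} found another representation, for finitely many starting
points, through the extended directed landscape. Building on \cite{SV},
Tassopoulos and Sarkar made the comparison quantitative \cite{TS1,TS2} and
proved the reverse absolute continuity \cite{TS3}. We do not reprove these
refinements. Last passage from infinity in the Airy line ensemble is studied
further by Vir\'ag and Wu \cite{VW} and in \cite{TS4}.

\subsection{Outline of the paper}
Section \ref{s:prelim} states every result that we quote. In Section
\ref{s:lines} we express the Airy sheet on a rectangle through finitely many
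Airy lines. Section \ref{s:blpp} treats finitely many Brownian lines. Theorem
\ref{t:main} is deduced in Section \ref{s:proof}, using a routine localization
that is checked in Section \ref{s:loc}.

\subsection{Comments on the proof}
We keep the plan of \cite{SV}: write $h_1$ as a last passage value across
finitely many Airy lines, with boundary data determined by the past, replace
these lines by Brownian motions, and induct on their number. The
simplification lies in three places.

First, the reduction to finitely many lines is the longest part of \cite{SV}.
There it is obtained by returning to Brownian melons, importing from \cite{DOV}
the tightness, the asymptotic direction and the non-disjointness of melon
geodesics, and constructing coalescing infinite geodesics in $\A$. We replace
all of this by one observation (Lemma \ref{l:depth}). The last passage value
from $(0,\ell)$ to $(y,1)$ gains an amount that diverges with $\ell$ when $y$
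moves from $T$ to $T+1$. A deep line that was competitive at time $T$ would
therefore exceed the Airy sheet at time $T+1$. The boundary data can then be
defined as upper limits, whose convergence never has to be proved. The
observation follows from the quadrangle inequality, a familiar tool for
comparing increments; see for instance Cator and Pimentel \cite{CP}.

Second, the induction in \cite[Section 4]{SV} requires a conditional density
for a running maximum, and then a comparison with the two-line melon. We
replace the running maximum at a small time by a deterministic number from a
countable set. The required density is then Gaussian, and Burke's theorem
applies at once.

Third, we treat all compactly supported initial conditions together. There is
no separate case of continuous data, and no smoothing at an intermediate time
of the landscape.

Two short steps are not new, and are reproduced with proofs. Lemma
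\ref{l:meas} is the averaging argument of \cite[Proposition 8.2]{DOV} and
\cite[Lemma 3.9]{SV}, and Lemma \ref{l:loc} is part of
\cite[Proposition 6.1]{SV}.

\section{Preliminaries}\label{s:prelim}

We write $\ll$ for absolute continuity. The following principle, also used in
\cite{SV}, holds because a countable union of null events is null.

\begin{property}[Countably many candidates]\label{p:count}
Let $F_1,F_2,\ldots$ be Brownian on $[a,b]$, and let $F$ be a random continuous
function. If almost surely there is an $n$ for which $F-F_n$ is constant on
$[a,b]$, then $F$ is Brownian on $[a,b]$.
\end{property}

Let $f=(f_1,f_2,\ldots)$ be a finite or infinite sequence of continuous
functions. For $x\le y$ and $m\le\ell$, the \textbf{last passage value} is
\begin{equation}\label{e:lpp}
f[(x,\ell)\to(y,m)]=f_m(y)-f_\ell(x)
-\min_{x\le t_{\ell-1}\le\cdots\le t_m\le y}\
\sum_{i=m}^{\ell-1}(f_i-f_{i+1})(t_i).
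\end{equation}
This is the largest total increment collected by a path from $(x,\ell)$ to
$(y,m)$, where $t_i$ is the time at which the path jumps from line $i+1$ to
line $i$. It depends only on the increments of $f_m,\ldots,f_\ell$ on $[x,y]$,
and it vanishes if $x=y$. It is nonincreasing in $m$, since an extra jump at
time $y$ costs nothing. Cutting a path at time $0$, or at its last jump, gives
the next two identities.

\begin{property}[Splitting]
For $x\le0\le y$ and $k\ge1$,
\begin{equation}\label{e:split0}
f[(x,k)\to(y,1)]=\max_{1\le\ell\le k}
\big(f[(x,k)\to(0,\ell)]+f[(0,\ell)\to(y,1)]\big).
\end{equation}
For $y\ge0$ and $\ell\ge2$,
\begin{equation}\label{e:split1}
f[(0,\ell)\to(y,1)]=f_1(y)+\max_{0\le s\le y}
\big(f[(0,\ell)\to(s,2)]-f_1(s)\big).
\end{equation}
\end{property}

\begin{property}[Quadrangle inequality]\label{p:quad}
For $x\le0\le y\le z$ and $\ell\ge1$,
\[
f[(0,\ell)\to(z,1)]-f[(0,\ell)\to(y,1)]\ \ge\
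f[(x,\ell)\to(z,1)]-f[(x,\ell)\to(y,1)].
\]
\end{property}

\begin{proof}
Take optimal jump times $(s_i)$ for the interval $[x,z]$ and $(t_i)$ for
$[0,y]$. Then $(s_i\wedge t_i)$ is admissible for $[x,y]$ and $(s_i\vee t_i)$
is admissible for $[0,z]$. This exchange preserves the sum of the two
expressions in \eqref{e:lpp}.
\end{proof}

\subsection{Burke's theorem}\label{s:burke}
We use the Brownian version of Burke's theorem, due to Harrison and Williams
\cite{HW}, in the formulation of O'Connell and Yor
\cite[Theorems 2 and 4]{OY}. Let $U,V$ be independent two-sided Brownian
motions vanishing at $0$, where $U$ has drift $1$ and $V$ has no drift. Put
\[
Y(y)=V(y)+\sup_{-\infty<s\le y}\big(U(s)-V(s)\big).
\]
Then \emph{$Y-Y(0)$ is a Brownian motion with drift $1$.} In the language of
\cite{OY}, $Y-U$ is the queue length and $y-Y(y)+Y(0)$ is the departure
process.

\subsection{The Brownian Gibbs property}
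Fix $k\in\N$ and $T>0$, and condition on the values of $\A$ outside
$\{1,\ldots,k\}\times(0,T+1)$. By \cite[Theorem 3.1]{CH}, the top $k$ lines on
$[0,T+1]$ are then independent Brownian bridges between their endpoints,
conditioned on the positive probability event that they avoid each other and
$\A_{k+1}$. A Brownian bridge on $[0,T+1]$ is Brownian on $[0,T]$. Let $\F_-$
be the $\sigma$-field generated by $\{\A_i(y):i\in\N,\ y\le0\}$ and the null
sets. Averaging over the rest of the conditioning gives the following.

\begin{property}\label{p:gibbs}
Almost surely, the conditional law of $(\A_i-\A_i(0))_{i\le k}$ on $[0,T]$
given $\F_-$ is absolutely continuous with respect to the law of $k$
independent Brownian motions.
\end{property}

\subsection{Facts about the Airy sheet}\label{s:sheet}
For $x>0$ write $x_k=(-\sqrt{k/(2x)},k)$. The first two items below are the
definition of the Airy sheet \cite[Definition 1.2]{DOV}, in the equivalent form
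given in \cite[Remark 1.1(7)]{DOV}; see also \cite[Section 3]{DV}.
\begin{enumerate}
\item[(i)] $\cS(\cdot+c,\cdot+c)\overset d=\cS$ for every $c\in\R$.
\item[(ii)] There is a coupling of $\cS$ and $\A$, which we use throughout, in
which almost surely $\cS(0,\cdot)=\A_1$ and, for all $x>0$ and $y,z\in\R$,
\[
\cS(x,z)-\cS(x,y)=\lim_{k\to\infty}\big(\A[x_k\to(z,1)]-\A[x_k\to(y,1)]\big).
\]
\item[(iii)] The process $\A_1(y)+y^2$ is stationary and ergodic, with finite
mean; see \cite{PS} and \cite[Theorem 1.6]{CS}.
\item[(iv)] There is an almost surely finite $C$ such that
$|\cS(x,y)+(x-y)^2|\le C(1+|x|+|y|)^{1/2}$ for all $x,y\in\R$. This is a weak
form of \cite[Corollary 10.7]{DOV}.
\end{enumerate}

\section{Reduction to finitely many Airy lines}\label{s:lines}

For $y\ge0$, $x>0$ and $\ell\le k$, set
\[
P_\ell(y)=\A[(0,\ell)\to(y,1)],\qquad
a^k_\ell(x)=\cS(x,0)+\A[x_k\to(0,\ell)]-\A[x_k\to(0,1)].
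\]
By (ii) and \eqref{e:split0},
\begin{equation}\label{e:limmax}
\cS(x,y)=\lim_{k\to\infty}\ \max_{\ell\le k}\big(a^k_\ell(x)+P_\ell(y)\big).
\end{equation}
Define $a_\ell(x)=\limsup_{k\to\infty}a^k_\ell(x)$. Since last passage values
are nonincreasing in the index of the final line,
\begin{equation}\label{e:order}
\cS(x,0)=a_1(x)\ge a_2(x)\ge\cdots\ge-\infty.
\end{equation}
We first check that these numbers are determined by the past.

\begin{lemma}\label{l:meas}
For each $x>0$ and $\ell\in\N$, the variable $a_\ell(x)$ is $\F_-$-measurable.
\end{lemma}

\begin{proof}
The two last passage values in $a^k_\ell(x)$ are $\F_-$-measurable, so only
$\cS(x,0)$ needs attention. By (i) and (ii), $\cS(x,\cdot)$ has the law of
$\A_1(\cdot-x)$. By (iii) and the ergodic theorem, almost surely
\[
\cS(x,0)=\E\A_1(0)+\lim_{n\to\infty}\frac1n\int_{-n}^0
\big(\cS(x,0)-\cS(x,z)-(z-x)^2\big)\,dz.
\]
The integrand is continuous in $z$, and by (ii) it is $\F_-$-measurable for
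each $z\le0$.
\end{proof}

Next we show that only boundedly many lines contribute to \eqref{e:limmax}.

\begin{lemma}\label{l:depth}
Fix $b,T>0$. Almost surely there is an $L\in\N$ such that
\[
\cS(x,y)=\max_{\ell\le L}\big(a_\ell(x)+P_\ell(y)\big)
\qquad\text{for all }x\in(0,b],\ y\in[0,T].
\]
\end{lemma}

\begin{proof}
We work on the event where (ii) and (iv) hold. Let
$\Delta_\ell=P_\ell(T+1)-P_\ell(T)$. For $w>0$, Property \ref{p:quad} gives
$\Delta_\ell\ge\A[w_\ell\to(T+1,1)]-\A[w_\ell\to(T,1)]$, so by (ii)
\[
\liminf_{\ell\to\infty}\Delta_\ell\ \ge\ \cS(w,T+1)-\cS(w,T).
\]
By (iv) the right side is $2w+O(\sqrt w)$ as $w\to\infty$. Hence
$\Delta_\ell\to\infty$. Put
\[
K=1+\max_{0\le x\le b}\big(\cS(x,T+1)-\cS(x,0)\big),
\]
and choose $L$ so that $\Delta_\ell\ge K-P_1(T)$ for all $\ell>L$.

Fix $x\in(0,b]$. By \eqref{e:limmax} at $y=T+1$, for all large $k$ we have
$a^k_\ell(x)+P_\ell(T+1)\le\cS(x,0)+K$ for every $\ell\le k$. Also,
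$P_\ell-P_1$ is nondecreasing by \eqref{e:split1}. So for such $k$, for
$L<\ell\le k$ and for $y\in[0,T]$,
\begin{align*}
a^k_\ell(x)+P_\ell(y)-P_1(y)
&\le a^k_\ell(x)+P_\ell(T)-P_1(T)\\
&\le\cS(x,0)+K-\Delta_\ell-P_1(T)\ \le\ \cS(x,0)=a^k_1(x).
\end{align*}
Thus no term with $\ell>L$ in \eqref{e:limmax} exceeds the term $\ell=1$, and
the maximum may be restricted to $\ell\le L$. The lemma follows, because
$\limsup$ commutes with a finite maximum.
\end{proof}

\section{Brownian last passage percolation with boundary data}\label{s:blpp}

We begin by turning Burke's theorem into a statement about null sets. For
$d\ge0$ and continuous functions $u,v$ on $[0,\tau]$ that vanish at $0$, let
\[
\Phi(d,u,v)(y)=v(y)+\max_{0\le s\le y}\big(u(s)-v(s)-d\big)^+,
\qquad y\in[0,\tau].
\]
Let $\lambda$ be Lebesgue measure on $[0,\infty)$, and let $\mu$ be the law of
Brownian motion on $[0,\tau]$ started from $0$.

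\begin{lemma}\label{l:burke}
If the law of a random triple $(d,u,v)$ is absolutely continuous with respect
to $\lambda\times\mu\times\mu$, then $\Phi(d,u,v)$ is Brownian on $[0,\tau]$.
\end{lemma}

\begin{proof}
Take $U,V,Y$ as in Section \ref{s:burke}. The variable
$Y(0)=\sup_{s\le0}(U(s)-V(s))$ is the all-time maximum of a Brownian motion
with negative drift, so it is exponentially distributed. It is independent of
the restrictions of $U,V$ to $[0,\tau]$. By the Cameron--Martin theorem, the law
of $(Y(0),U,V)$, with the paths so restricted, is equivalent to
$\lambda\times\mu\times\mu$. Therefore
\[
\operatorname{Law}\big(\Phi(d,u,v)\big)\ \ll\
\operatorname{Law}\big(\Phi(Y(0),U,V)\big)
=\operatorname{Law}\big(Y-Y(0)\big)\ \ll\ \mu,
\]
where the last step uses Burke's theorem and Cameron--Martin again.
\end{proof}

\begin{proposition}\label{p:blpp}
Let $B=(B_1,\ldots,B_k)$ be independent Brownian motions started from $0$, and
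let $g_1\ge\cdots\ge g_k\ge-\infty$ be constants with $g_1\in\R$. Then
\[
H(y)=\max_{\ell\le k}\big(g_\ell+B[(0,\ell)\to(y,1)]\big)
\]
is Brownian on $[r,T]$ whenever $0<r<T$.
\end{proposition}

\begin{proof}
We use induction on $k$. If $k=1$ or $g_2=-\infty$, then $H=g_1+B_1$ and we
are done. Otherwise let
\[
X(y)=\max_{2\le\ell\le k}\big(g_\ell+B[(0,\ell)\to(y,2)]\big),\qquad Z=X-B_1.
\]
The process $X$ is independent of $B_1$, and by the induction hypothesis it is
Brownian on $[\e,T]$ for every $\e\in(0,T)$. By \eqref{e:split1},
\[
H=B_1+M,\qquad\text{where}\quad M(y)=g_1\vee\max_{0\le s\le y}Z(s).
\]

\medskip
\noindent\textbf{Step 1: the candidates.}
Fix $\e\in\Q\cap(0,r)$ and $q\in g_1+\Q$. With $\tau=T-\e$, define
\[
d=|q-Z(\e)|,\qquad u=X(\e+\cdot)-X(\e),\qquad v=B_1(\e+\cdot)-B_1(\e).
\]
The paths $u,v$ on $[0,\tau]$ are independent, the law of $u$ is absolutely
continuous with respect to $\mu$, and $v$ has law $\mu$. The Gaussian variable
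$B_1(\e)$ is independent of $(X,v)$, so $d=|q-X(\e)+B_1(\e)|$ has a conditional
density given $(X,v)$. Hence Lemma \ref{l:burke} applies, and
$H_{\e,q}:=\Phi(d,u,v)(\cdot-\e)$ is Brownian on $[\e,T]$, and so on $[r,T]$.

\medskip
\noindent\textbf{Step 2: one candidate agrees with $H$.}
The function $M$ is continuous and nondecreasing, and
$M(0)=g_1\vee g_2=g_1$. So for every outcome, one of the countably many pairs
$(\e,q)$ satisfies
\[
M(\e)\le q\le M(r).
\]
Indeed, if $M(r)=g_1$, take $q=g_1$ and any $\e$. Otherwise take
$q\in(g_1,M(r))$ and then $\e$ small. For this pair $d=q-Z(\e)$, and for
$y\in[r,T]$,
\[
M(y)=M(\e)\vee\max_{\e\le s\le y}Z(s)\ \le\
q\vee\max_{\e\le s\le y}Z(s)\ \le\ M(y).
\]
So equality holds throughout. Since $Z(\e+s)-q=u(s)-v(s)-d$, we get
\[
H(y)=B_1(y)+q+\max_{\e\le s\le y}\big(Z(s)-q\big)^+=B_1(\e)+q+H_{\e,q}(y),
\qquad y\in[r,T].
\]
Property \ref{p:count} completes the induction.
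\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

For a $1$-finitary initial condition $h_0$, write
\begin{equation}\label{e:h}
h(y)=\sup_{x\in\R}\big(h_0(x)+\cS(x,y)\big).
\end{equation}
We start with the compactly supported case.

\begin{proposition}\label{p:compact}
If $h_0$ is $1$-finitary and equals $-\infty$ outside a bounded set, then $h$
is Brownian on compacts.
\end{proposition}

\begin{proof}
By (i) we may translate $h_0$ and the interval under consideration together. So
assume that $h_0=-\infty$ outside $(0,b]$ and that the interval is $[r,T]$ with
$r>0$.

The set $\{(x,h_0(x)):h_0(x)>-\infty\}\subset\R^2$ has a countable dense
subset. Let $D\subset(0,b]$ consist of the first coordinates of its points. As
$\cS$ is continuous, the supremum in \eqref{e:h} may be taken over $x\in D$.
Define
\[
G_\ell=\sup_{x\in D}\big(h_0(x)+a_\ell(x)\big),\qquad
H_k(y)=\max_{\ell\le k}\big(G_\ell+P_\ell(y)\big).
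\]
Inserting Lemma \ref{l:depth} into \eqref{e:h} and exchanging the supremum with
the maximum, we find that almost surely $h=H_L$ on $[0,T]$ for some $L\in\N$.
By Property \ref{p:count}, it remains to show that $H_k$ is Brownian on $[r,T]$
for each fixed $k$.

The $G_\ell$ are $\F_-$-measurable by Lemma \ref{l:meas}. By \eqref{e:order}
they are nonincreasing in $\ell$, and $G_1=h(0)$ is finite. Condition on
$\F_-$. Then $G_1,\ldots,G_k$ are constants, while $P_1,\ldots,P_k$ on $[0,T]$
are functions of $(\A_i-\A_i(0))_{i\le k}$ on $[0,T]$. By Property
\ref{p:gibbs}, the conditional law of $H_k$ on $[0,T]$ is absolutely continuous
with respect to the law of the process $H$ of Proposition \ref{p:blpp} with
$g_\ell=G_\ell$. So for any Brownian null set of paths on $[r,T]$, the
conditional probability that it contains $H_k-H_k(r)$ is almost surely zero.
Taking expectations finishes the proof.
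\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $h_0$ is $t$-finitary, then $x\mapsto t^{-1/3}h_0(t^{2/3}x)$ is
$1$-finitary. The map $F\mapsto t^{1/3}F(t^{-2/3}\,\cdot)$ preserves the law of
Brownian motion. So by \eqref{e:scale} it suffices to treat the function $h$ in
\eqref{e:h}, with $h_0$ $1$-finitary.

Fix $x_*$ with $h_0(x_*)>-\infty$. For integers $n\ge|x_*|$ let
\begin{equation}\label{e:hn}
h^{(n)}(y)=\sup_{|x|\le n}\big(h_0(x)+\cS(x,y)\big).
\end{equation}
Each $h^{(n)}$ is Brownian on compacts by Proposition \ref{p:compact}. By Lemma
\ref{l:loc} below, on any given compact interval $h$ almost surely equals one of
the $h^{(n)}$. Property \ref{p:count} now gives the theorem.
\end{proof}

\section{Localization for finitary initial conditions}\label{s:loc}

This last step is the only one that uses the growth condition on $h_0$.

\begin{lemma}\label{l:loc}
Let $h_0$ be $1$-finitary and let $I$ be a compact interval. The functions
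$h^{(n)}$ in \eqref{e:hn} are finite and continuous, and almost surely
$h=h^{(n)}$ on $I$ for all large $n$.
\end{lemma}

\begin{proof}
The first claim holds because $h_0$ is bounded above on $[-n,n]$ and finite at
$x_*$, and $\cS$ is uniformly continuous on compact sets. By (iv) there is an
almost surely finite $C'$ such that
\[
\sup_{y\in I}\big(h_0(x)+\cS(x,y)\big)\le h_0(x)-x^2+C'(1+|x|)
\qquad\text{for all }x\in\R.
\]
The right side tends to $-\infty$ as $|x|\to\infty$, so for large $|x|$ it is
smaller than $h_0(x_*)+\min_{y\in I}\cS(x_*,y)$. Such $x$ do not affect the
supremum in \eqref{e:h} for any $y\in I$.
\end{proof}

\end{document}
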